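\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\title[Wave equation with space-dependent damping]{A short proof of the asymptotic expansion for the wave equation with space-dependent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sobajima and Wakasugi showed that solutions of the wave equation with damping of size $|x|^{-\alpha}$, $0\le\alpha<1$, can be expanded for large time in terms of solutions of parabolic problems. We give a short, self-contained proof of their theorem. After the Laplace transform, the expansion is a finite Neumann series. Its remainder is controlled by two elliptic inequalities, both obtained by integration by parts and both common to the wave and heat equations. The argument also removes the restriction on the order of the expansion, improves the decay rate of the remainder, and applies to any open set.
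\end{abstract}

\keywords{wave equation, space-dependent damping, asymptotic expansion, resolvent}
\subjclass[2020]{35L20; 35C20; 35B40}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Problem and background}
Let $\Omega$ be a nonempty open subset of $\R^N$, $N\ge1$. The main examples are the whole space and the exterior of a smooth obstacle. This paper is concerned with the problem
\begin{equation}\label{dw}
\left\{\begin{array}{ll}
\pa_t^2u-\Delta u+a(x)\pa_tu=0, & x\in\Omega,\ t>0,\\
u(x,t)=0, & x\in\pa\Omega,\ t>0,\\
u(x,0)=u_0(x),\ \pa_tu(x,0)=u_1(x), & x\in\Omega.
\end{array}\right.
\end{equation}
The coefficient $a$ is smooth on $\R^N$, has bounded derivatives, and satisfies
\begin{equation}\label{a}
a_1\lr{x}^{-\alpha}\le a(x)\le a_2\lr{x}^{-\alpha}
\end{equation}
for some $\alpha\in[0,1)$ and $a_1,a_2>0$, where $\lr{x}=\sqrt{1+|x|^2}$. Any positive continuous function with $|x|^\alpha a(x)\to a_0>0$ as $|x|\to\infty$ satisfies \eqref{a}. By standard semigroup theory, data in $H^1_0(\Omega)\times L^2(\Omega)$ give a unique solution
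\[
u\in C([0,\infty);H^1_0(\Omega))\cap C^1([0,\infty);L^2(\Omega)).
\]
Its energy does not increase, so $\|u(t)\|_{H^1}+\|\pa_tu(t)\|_{L^2}\le C(1+t)$.

For constant damping, the parabolic character of \eqref{dw} at large times goes back to Matsumura \cite{Ma76}. Ikehata \cite{Ik02} compared $u$ with a solution of the heat equation in exterior domains, and Chill and Haraux \cite{ChHa03} did so in an abstract setting. Expansions of arbitrary order are due to Takeda \cite{Ta15} in the whole space and to Sobajima \cite{So21,So24} for abstract equations.

For damping that decays at infinity, Todorova and Yordanov \cite{ToYo09} found almost sharp decay rates by a weighted energy method. Wakasugi \cite{Wa14} and Sobajima and Wakasugi \cite{SoWa16} identified the first profile as the solution of
\begin{equation}\label{V0}
\left\{\begin{array}{ll}
a(x)\pa_tV_0-\Delta V_0=0, & x\in\Omega,\ t>0,\\
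V_0(x,t)=0, & x\in\pa\Omega,\ t>0,\\
V_0(x,0)=u_0(x)+a(x)^{-1}u_1(x), & x\in\Omega.
\end{array}\right.
\end{equation}
In \cite{SoWa23}, Sobajima and Wakasugi obtained the higher profiles $\pa_t^jV_j$, $j\ge1$, where
\begin{equation}\label{Vj}
\left\{\begin{array}{ll}
a(x)\pa_tV_j-\Delta V_j=-\pa_tV_{j-1}, & x\in\Omega,\ t>0,\\
V_j(x,t)=0, & x\in\pa\Omega,\ t>0,\\
V_j(x,0)=-(-a(x))^{-j-1}u_1(x), & x\in\Omega.
\end{array}\right.
\end{equation}
They take $\Omega$ to be $\R^N$ or a smooth exterior domain and assume
\begin{equation}\label{SWass}
\lim_{|x|\to\infty}|x|^\alpha a(x)=a_0>0,\quad
n+1<\tfrac{N-\alpha}{2\alpha},\quad
\tfrac{2\alpha}{2-\alpha}(n+1)\le\lambda<\tfrac{N-\alpha}{2-\alpha}.
\end{equation}
Their main theorem \cite[Theorem 1.1]{SoWa23} states that
\begin{equation}\label{SWest}
\Big\|u(t)-\sum_{j=0}^n\pa_t^jV_j(t)\Big\|_{L^2(\Omega)}
\le C(1+t)^{-\frac\lambda2-\frac{(2n+1)(1-\alpha)}{2-\alpha}+\frac{\alpha}{2(2-\alpha)}}
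\end{equation}
for $u_0\in H^{s+1,m}(\Omega)\cap H^{s,m}_0(\Omega)$ and $u_1\in H^{s,m}_0(\Omega)$, with suitable $s=s(n)$ and $m=m(n,\alpha,\lambda)$. These weighted Sobolev spaces are defined in Subsection \ref{ss:not}.

The proof in \cite{SoWa23} starts from an approximate solution of $\Delta A=a$ and from supersolutions built out of Kummer functions \cite{SoWa21}. It then develops two hierarchies of weighted energy estimates, one parabolic and one hyperbolic. The second requires higher regularity theory and compatibility conditions for an auxiliary wave equation. We know of no other proof for $\alpha>0$. The aim of this paper is to give one that needs none of these tools.

Our approach is through resolvents. Comparing the wave and heat resolvents is a well-established method. Nishiyama \cite{Ni16} used it for uniformly positive damping, and Joly and Royer \cite{JoRo18} for asymptotically periodic media. Kr\'ol, Latushkin and Tomilov \cite{KLT26} have recently used it to compare $u$ with the first profile for general bounded damping operators. The difficulty in the present problem is that the higher profiles involve repeated multiplication by $a^{-1}$, which is unbounded when $\alpha>0$.

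\subsection{Main result}

\begin{theorem}\label{thm}
Assume \eqref{a} with $\alpha\in[0,1)$. Let $n\ge0$ be an integer and let $\lambda\in[0,\frac{N-\alpha}{2-\alpha})$. Then there is $m=m(n,\lambda)>0$ with the following property. If
\begin{equation}\label{data}
u_0,u_1\in H^{2n+4,m}_0(\Omega),
\end{equation}
then \eqref{V0} and \eqref{Vj} have unique solutions $V_0,\dots,V_n$, the profiles $\pa_t^jV_j$ belong to $C([0,\infty);L^2(\Omega))$, and the solution $u$ of \eqref{dw} satisfies
\begin{equation}\label{est}
\Big\|u(t)-\sum_{j=0}^n\pa_t^jV_j(t)\Big\|_{L^2(\Omega)}
\le C(1+t)^{-\frac\lambda2-\frac{(2n+2)(1-\alpha)}{2-\alpha}+\frac{\alpha}{2(2-\alpha)}}
\end{equation}
for all $t\ge0$, with $C$ independent of $t$.
\end{theorem}

\begin{remark}
Theorem \ref{thm} contains \cite[Theorem 1.1]{SoWa23}, with $s=2n+4$. The parabolic problems are understood in the same sense as there (see Lemma \ref{lem:V}). Of the conditions \eqref{SWass}, only the bounds \eqref{a} and $0\le\lambda<\frac{N-\alpha}{2-\alpha}$ remain, so the expansion holds to every order in every dimension. Moreover, \eqref{est} improves \eqref{SWest} by the factor $(1+t)^{-\frac{1-\alpha}{2-\alpha}}$.
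\end{remark}

\subsection{A rough description of the strategy}
Put $b=a^{-1}$ and $L=b\Delta$. The Laplace transforms of the profiles and of $u$ are expressed through
\[
Q_0(z)=(z-L)^{-1},\qquad Q_1(z)=(z^2b+z-L)^{-1}.
\]
Iterating the identity $Q_1=Q_0-z^2Q_0bQ_1$ produces exactly the profiles $\pa_t^jV_j$. The remainder is a sum of three products of resolvents, each containing at least $n+1$ factors $b$.

For small $z$, the relevant region is $\lr{x}^{2-\alpha}\lesssim|z|^{-1}$. In norms adapted to this region, each resolvent costs $|z|^{-1}$ and each $b$ costs $|z|^{-\frac{\alpha}{2-\alpha}}$ (Lemma \ref{lem:Q}). Every step of the iteration therefore gains $|z|^{\frac{2(1-\alpha)}{2-\alpha}}$. In addition, a long product of resolvents applied to localized data gains $|z|^{\lambda/2}$. This follows by duality from a local Hardy--Rellich inequality (Lemma \ref{lem:H}), which replaces the supersolutions of \cite{SoWa23}. Differentiation in $z$ makes all the products long. It then remains to invert the Laplace transform on the line $\re z=1/t$.

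Several of these ideas have earlier sources. The profiles are those of \cite{So21,SoWa23}. Lemma \ref{lem:Q} is a stationary version of the two-multiplier argument of \cite{ToYo09,SoWa23}, with $|z|^{-1}$ in place of $t$. Lemma \ref{lem:H} follows a classical way of proving Rellich inequalities; see Davies and Hinz \cite{DaHi98}. Writing derivatives of the resolvent as products, and sharing the low frequency gain among the factors, is a device found in Bouclet and Royer \cite{BoRo14}. No result from these papers is used in the proof.

\subsection{Organization of the paper}
Section 2 contains the two elliptic inequalities. In Section 3 we construct the profiles and compute the Laplace transform of the remainder. Products of resolvents are estimated in Section 4, and Theorem \ref{thm} is proved in Section 5.

\subsection{Notation}\label{ss:not}
Functions may be complex-valued. The space $H^{s,m}(\Omega)$ has the norm $\sum_{|\beta|\le s}\|\lr{x}^m\pa_x^\beta f\|_{L^2(\Omega)}$, and $H^{s,m}_0(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in it. Integrals are over $\Omega$ unless otherwise indicated. We set
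\[
b=a^{-1},\quad d\mu=a\,dx,\quad \rho=\lr{x}^{2-\alpha},\quad
\theta=\frac{\alpha}{2-\alpha}\in[0,1),\quad \gamma=\frac{N-\alpha}{2-\alpha}.
\]
By \eqref{a},
\begin{equation}\label{rho}
b\le C\rho^\theta,\qquad |\nabla\rho|^2\le Ca\rho .
\end{equation}
For $p\ge0$ let $X_p=L^2(\Omega,\rho^p\,d\mu)$. Then $X_1\subset L^2(\Omega)$, and multiplication by $b$ is bounded from $X_{p+2}$ to $X_p$.

Throughout, $z$ lies in $\C_+=\{\re z>0\}$, and constants $C$ do not depend on $z$. We write
\[
\xi=\min\{|z|,1\}\,\rho(x),\qquad
\|f\|_{p,z}^2=\int(1+\xi)^p|f|^2\,d\mu\quad(p\in\R).
\]
For $p\ge0$ this norm is equivalent to that of $X_p$, uniformly for $z$ bounded away from $0$. Finally, $\widehat w(z)=\int_0^\infty e^{-zt}w(t)\,dt$.

\section{Preliminaries}

\subsection{Weighted estimates for the resolvents}
For $\kappa\in\{0,1\}$, let $\cH_\kappa$ be the completion of $C_0^\infty(\Omega)$ in the norm
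$(\int(|\nabla w|^2+(a+\kappa)|w|^2)\,dx)^{1/2}$.
Thus $\cH_1=H^1_0(\Omega)\subset\cH_0\subset X_0$. The operator
\[
L=b\Delta,\qquad D(L)=\{w\in\cH_0;\ b\Delta w\in X_0\},
\]
is the Friedrichs realization of $b\Delta$. It is selfadjoint and nonpositive in $X_0$.

For $g\in X_0$, define $Q_\kappa g=Q_\kappa(z)g$ to be the solution $w\in\cH_\kappa$ of
\begin{equation}\label{weak}
\int\big(\nabla w\cdot\nabla\varphi+(\kappa z^2+za)w\varphi\big)\,dx=\int g\varphi\,d\mu
\qquad(\varphi\in\cH_\kappa).
\end{equation}
It exists and is unique by the Lax--Milgram theorem, because
\begin{equation}\label{coer}
\re\Big[\bar z\big(|\nabla w|^2+(\kappa z^2+za)|w|^2\big)\Big]
=(\re z)\big(|\nabla w|^2+\kappa|zw|^2\big)+a|zw|^2 .
\end{equation}
The left-hand side of \eqref{weak} is symmetric in $w$ and $\varphi$, so
\begin{equation}\label{sym}
\int(Q_\kappa f)g\,d\mu=\int f\,Q_\kappa g\,d\mu\qquad(f,g\in X_0).
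\end{equation}

\begin{lemma}\label{lem:Q}
Let $p\in\R$ and $\kappa\in\{0,1\}$. For all $z\in\C_+$ and $g\in X_{\max\{p,0\}}$,
\[
\|zQ_\kappa(z)g\|_{p,z}\le C\|g\|_{p,z}.
\]
\end{lemma}

\begin{proof}
Let $\Psi=K/\min\{|z|,1\}+\rho$ with $K\ge1$. Then $\Psi\ge K/|z|$ and $\Psi\ge K^{1-\theta}\rho^\theta$. Given $\ep>0$, by \eqref{rho} we can therefore choose $K$, independently of $z$, so that
\begin{equation}\label{small}
\Psi^{-1}\le\ep\min\{|z|,a\}.
\end{equation}
For $M\ge1$ put $\omega=\min\{\Psi,M\}^p$. Both $\eta=\omega$ and $\eta=\omega/\Psi$ are bounded and Lipschitz. By \eqref{rho} they satisfy $|\nabla\eta|\le C\eta(a/\Psi)^{1/2}$, with $C$ independent of $K$ and $M$. Let $w=Q_\kappa g$. Taking $\varphi=\eta\bar w$ in \eqref{weak} gives
\begin{equation}\label{id}
\int\eta\big(|\nabla w|^2+(\kappa z^2+za)|w|^2\big)\,dx
=\int\eta g\bar w\,d\mu-\int\bar w\,\nabla w\cdot\nabla\eta\,dx .
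\end{equation}
Define the finite quantities $A,B,G\ge0$ by
\[
A^2=\int\omega|zw|^2\,d\mu,\qquad
B^2=\int\omega\Psi^{-1}|\nabla w|^2\,dx,\qquad
G^2=\int\omega|g|^2\,d\mu .
\]
Take $\eta=\omega$, multiply \eqref{id} by $\bar z$, and take real parts. By \eqref{coer} and the Schwarz inequality, $A^2\le AG+CAB$, that is,
\[
A\le G+CB .
\]
Next take $\eta=\omega/\Psi$ in \eqref{id}. By \eqref{small} and the previous bound,
\[
B^2\le\ep\,(2A^2+AG+CAB)\le C\ep\,(G^2+B^2).
\]
Fixing $\ep$ small, we get $B\le G$ and hence $A\le CG$. Now let $M\to\infty$, and note that $\min\{|z|,1\}\Psi=K+\xi$ is comparable to $1+\xi$.
\end{proof}

In particular, $Q_\kappa(z)$ is bounded on each $X_p$, locally uniformly in $z$. If $g\in X_2$ and $w=Q_\kappa g$, then $bw\in X_0$, so \eqref{weak} gives
\begin{equation}\label{Lw}
w\in D(L),\qquad Lw=(z+\kappa z^2b)w-g .
\end{equation}
It follows that, on $X_2$,
\begin{equation}\label{res}
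Q_1=Q_0-z^2Q_0bQ_1 .
\end{equation}
Similarly, \eqref{weak} gives, on $X_2$,
\[
Q_\kappa(z)-Q_\kappa(z')=(z'-z)\,Q_\kappa(z)\big(1+\kappa(z+z')b\big)Q_\kappa(z').
\]
Hence $Q_\kappa$ is holomorphic in $\C_+$ as an operator from $X_{p+4\kappa}$ to $X_p$, and
\begin{equation}\label{der}
\pa_zQ_\kappa=-Q_\kappa^2-2\kappa z\,Q_\kappa bQ_\kappa .
\end{equation}

\subsection{A local Hardy--Rellich inequality}
For $|z|\le1$ we have $\xi=|z|\rho$, and we put $\Omega_z=\{x\in\Omega;\ \xi<1\}$.

\begin{lemma}\label{lem:H}
Let $0\le\nu'\le\nu<\gamma$ and $\nu-\nu'<1$. For $|z|\le1$ and $w\in D(L)$,
\[
\int_{\Omega_z}\xi^{-\nu}|w|^2\,d\mu
\le C\int_{\Omega_z}\xi^{-\nu'}\big(|w|^2+|z|^{-2}|Lw|^2\big)\,d\mu .
\]
\end{lemma}

\begin{proof}
The function
\[
\omega(x)=\int_{\xi(x)}^\infty\tau^{-\nu}(1-\tau)_+\,d\tau
\]
belongs to $C^{1,1}(\R^N)$ and vanishes where $\xi\ge1$. Since $\nu-\nu'<1$, it satisfies $0\le\omega\le C\xi^{-\nu'}$. We have
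\[
-\nabla\omega=(2-\alpha)|z|\lr{x}^{-\alpha}\xi^{-\nu}(1-\xi)_+\,x .
\]
Take the divergence and use $0\le x\cdot\nabla\lr{x}\le\lr{x}$. Where $\xi<1$, this yields
\begin{align*}
-\Delta\omega
&\ge(2-\alpha)^2|z|\lr{x}^{-\alpha}\xi^{-\nu}\big((\gamma-\nu)(1-\xi)-\xi\big)\\
&\ge|z|\,a\,\big(c\,\xi^{-\nu}-C\xi^{-\nu'}\big)
\end{align*}
with $c>0$, because $\nu<\gamma$ and $\xi^{1-\nu}\le\xi^{-\nu'}$. On the other hand, since $w\in\cH_0$, we may integrate by parts without boundary terms:
\[
\int(-\Delta\omega)|w|^2\,dx
=-2\int\omega|\nabla w|^2\,dx-2\re\int\omega\bar w\,Lw\,d\mu
\le2\int\omega|w||Lw|\,d\mu .
\]
Combine the two inequalities, divide by $|z|$, and use $\omega\le C\xi^{-\nu'}$ together with $2|z|^{-1}|w||Lw|\le|w|^2+|z|^{-2}|Lw|^2$.
\end{proof}

\section{Justification of the decomposition}

From now on we assume \eqref{data}. Each formula below contains finitely many factors $b$ and $Q_\kappa$. We take $m$ large enough, depending only on their number, for the formula to make sense.

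\subsection{Regularity of the profiles}
Put $f_0=u_0+bu_1$ and $f_j=(-1)^jb^{j+1}u_1$ for $j\ge1$. With $V_{-1}=0$, problems \eqref{V0} and \eqref{Vj} read
\begin{equation}\label{Vabs}
V_j'-LV_j=-bV_{j-1}',\qquad V_j(0)=f_j\qquad(0\le j\le n).
\end{equation}

\begin{lemma}\label{lem:V}
Let $p\ge2$, and let $m$ be large depending on $n$ and $p$. Then \eqref{Vabs} has unique solutions $V_j\in C^1([0,\infty);X_0)\cap C([0,\infty);D(L))$. They belong to $C^{n+1}([0,\infty);X_p)$, and $\|\pa_t^lV_j(t)\|_{X_p}\le Ce^t$ for $0\le l\le n+1$.
\end{lemma}

\begin{proof}
Uniqueness holds because $L\le0$. For existence, we split off the Taylor polynomial at $t=0$. Define its coefficients by
\[
c_{-1,l}=0,\qquad c_{j,0}=f_j,\qquad c_{j,l+1}=b\Delta c_{j,l}-bc_{j-1,l+1}\quad(0\le l\le n).
\]
Each $c_{j,l}$ is obtained from $u_0,u_1$ by differential operators of order at most $2l\le2n+2$. Their coefficients, and all derivatives of these, grow at most polynomially. So \eqref{data} with large $m$ gives $c_{j,l}\in D(L)$ and $c_{j,l},Lc_{j,l}\in X_{p+2n}$. Define
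\[
e_{-1}=0,\qquad e_j(z)=Q_0(z)\big(z^{-n-2}Lc_{j,n+1}-zb\,e_{j-1}(z)\big).
\]
These functions are holomorphic. By Lemma \ref{lem:Q}, \eqref{Lw} and induction on $j$,
\[
\|e_j(z)\|_{X_{p+2(n-j)}}\le C|z|^{-n-3},\qquad\|Le_j(z)\|_{X_0}\le C|z|^{-n-2}\qquad(\re z\ge1).
\]
Hence
\[
E_j(t)=\frac1{2\pi\ii}\int_{\re z=1}e^{zt}e_j(z)\,dz
\]
belongs to $C^{n+1}(\R;X_p)\cap C(\R;D(L))$, and its derivatives of order at most $n+1$ are $O(e^t)$ in $X_p$. Moving the contour to the right shows that $E_j(0)=0$. For $t\ge0$, the definition of $e_j$ gives
\[
E_j'-LE_j=\frac{t^{n+1}}{(n+1)!}Lc_{j,n+1}-bE_{j-1}' .
\]
By the recursion for $c_{j,l}$, the functions $V_j=\sum_{l=0}^{n+1}\frac{t^l}{l!}c_{j,l}+E_j$ solve \eqref{Vabs}.
\end{proof}

\subsection{Derivation of the asymptotic expansion}
Let $\re z>1$ and write $S=-z^2Q_0b$. Transforming \eqref{Vabs}, we get $\widehat V_0=Q_0f_0$ and
\[
(z-L)\widehat V_j=f_j+bf_{j-1}-zb\widehat V_{j-1}\qquad(j\ge1).
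\]
Here $f_1+bf_0=bu_0$, and $f_j+bf_{j-1}=0$ for $j\ge2$. Therefore
\begin{equation}\label{Vhat}
z^j\widehat V_j=S^jQ_0f_0+zS^{j-1}Q_0bu_0,
\end{equation}
where the last term is omitted for $j=0$.

Transforming \eqref{dw}, we get $\widehat u=Q_1(f_0+zbu_0)$. By \eqref{res},
\[
\widehat u=Q_0f_0+zQ_0bu_0+S\widehat u .
\]
Iterating this identity and comparing with \eqref{Vhat}, we arrive at the decomposition
\begin{equation}\label{r}
r(z):=\widehat u-\sum_{j=0}^nz^j\widehat V_j
=zS^nQ_0bu_0+S^{n+1}Q_1f_0+zS^{n+1}Q_1bu_0 .
\end{equation}

For large $z$ we use a second formula for $\widehat u$. Applying $z^2b+z-L$ to both sides shows that
\begin{equation}\label{uhat}
\widehat u=z^{-1}u_0+z^{-2}u_1+z^{-1}Q_1(Lu_0-u_1)+z^{-2}Q_1Lu_1 .
\end{equation}
The right-hand sides of \eqref{Vhat}--\eqref{uhat} are holomorphic in $\C_+$ with values in $L^2(\Omega)$. We use them to extend $z^j\widehat V_j$, $r$ and $\widehat u$ to $\C_+$, where the identities remain valid.

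\section{Estimates for products of resolvents}

\begin{definition}
A product of type $(q,h)$, where $q\ge1$, is an operator
\[
T(z)=Q_{\kappa_1}(z)\,b^{\sigma_1}\cdots Q_{\kappa_q}(z)\,b^{\sigma_q}
\]
with $\kappa_j,\sigma_j\in\{0,1\}$ and $\sigma_1+\dots+\sigma_q=h$. In particular, $0\le h\le q$.
\end{definition}

\begin{proposition}\label{prop:T}
Let $T$ be a product of type $(q,h)$, and let $\|f\|_{X_{2q+3}}\le1$.
\begin{itemize}
\item[(i)] If $|z|\ge1$, then $\|T(z)f\|_{L^2}\le C|z|^{-q}$.
\item[(ii)] If $|z|\le1$ and $0\le\lambda<\min\{\gamma,q\}$, then
$\|T(z)f\|_{L^2}\le C|z|^{-q-\theta h+\frac{\lambda-\theta}2}$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) follows from Lemma \ref{lem:Q}, since $b$ maps $X_{p+2}$ to $X_p$ and $X_1\subset L^2(\Omega)$.

For (ii) we argue by duality. Put $\beta=|z|^\theta b$, so that $|z|b\le\beta\le C(1+\xi)$ by \eqref{rho}. Let $\phi\in C_0^\infty(\Omega)$ with $\|\phi\|_{L^2}=1$. With $\sigma_0=0$, define
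\[
w_0=|z|^{\theta/2}b\phi,\qquad w_j=zQ_{\kappa_j}\beta^{\sigma_{j-1}}w_{j-1}\quad(1\le j\le q).
\]
These functions belong to every $X_p$. By \eqref{sym},
\begin{equation}\label{dual}
z^q|z|^{\theta h+\frac\theta2}\int(Tf)\phi\,dx=\int\beta^{\sigma_q}f\,w_q\,d\mu .
\end{equation}
We have $\|w_0\|_{-1,z}^2=\int(1+\xi)^{-1}\beta|\phi|^2\,dx\le C$. Hence Lemma \ref{lem:Q} gives
\begin{equation}\label{far}
\|w_j\|_{-2j-1,z}\le C\qquad(0\le j\le q).
\end{equation}

We claim that
\begin{equation}\label{near}
\int_{\Omega_z}\xi^{-l\lambda/q}|w_j|^2\,d\mu\le C\qquad(0\le l\le j\le q).
\end{equation}
For $l=0$ this follows from \eqref{far}. On $\Omega_z$ both $|z|b$ and $\beta$ are bounded, so \eqref{Lw} gives
\[
|z|^{-1}|Lw_j|\le C\big(|w_j|+|w_{j-1}|\big)\quad\text{on }\Omega_z\qquad(1\le j\le q).
\]
Since $\lambda/q<1$ and $\lambda<\gamma$, Lemma \ref{lem:H} applies with $\nu=l\lambda/q$ and $\nu'=(l-1)\lambda/q$. It carries \eqref{near} from $l-1$ to $l$, which proves the claim.

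We now apply the Schwarz inequality to the right-hand side of \eqref{dual}. On $\Omega_z$ we use \eqref{near} with $l=j=q$, and on its complement we use \eqref{far}. This gives
\[
\Big|\int\beta^{\sigma_q}f\,w_q\,d\mu\Big|^2
\le C\int\big(\xi^\lambda+\xi^{2q+3}\big)|f|^2\,d\mu\le C|z|^\lambda,
\]
because $\xi=|z|\rho$, $|z|\le1\le\rho$ and $\lambda<2q+3$. Taking the supremum over $\phi$ proves (ii).
\end{proof}

\begin{lemma}\label{lem:D}
Let $T_0$ be a product of type $(q_0,h_0)$, and let $k\ge0$ be an integer. Then $\pa_z^k(z^{q_0+h_0-1}T_0)$ is a finite linear combination of terms $z^{q+h-1-k}T$, where $T$ is a product of type $(q,h)$ with
\[
\frac{k+1}2\le q\le q_0+k,\qquad h_0\le h\le h_0+k .
\]
If $T_0$ contains no factor $Q_1$, then $h=h_0$.
\end{lemma}

\begin{proof}
By \eqref{der}, differentiating $z^\ell T$ changes $(\ell,q,h)$ into one of
\[
(\ell-1,q,h),\qquad(\ell,q+1,h),\qquad(\ell+1,q+1,h+1).
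\]
The first case occurs only if $\ell\ge1$, and the last only if $T$ contains $Q_1$. In every case $\ell-q-h$ decreases by one and $\ell$ stays nonnegative. After $k$ steps we thus have $\ell=q+h-1-k\ge0$, and so $2q\ge q+h\ge k+1$.
\end{proof}

\section{Proof of the asymptotic expansion}

We now prove Theorem \ref{thm}. Put
\[
\delta=\frac{\lambda-\theta}2+(n+1)(1-\theta),\qquad k=\lfloor2\lambda\rfloor+n+2 .
\]
Since $1-\theta=\frac{2(1-\alpha)}{2-\alpha}$, the exponent in \eqref{est} is $-\delta$. Note that $k>\delta$, $k>2\lambda$ and $k\ge n+1$. Every product below has at most $n+2+k$ resolvents and is applied to one of $f_0,u_0,u_1,Lu_0,Lu_1$. We can therefore fix $m=m(n,\lambda)$ so large that all results of Sections 3 and 4 apply.

\medskip
\textbf{Step 1: Low frequencies.}
Up to sign, the three terms on the right of \eqref{r} have the form $z^{q_0+h_0-1}T_0f$, where $f\in\{u_0,f_0\}$ and $T_0$ is of type
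\[
(n+1,n+1),\qquad(n+2,n+1),\qquad(n+2,n+2),
\]
respectively. By Lemma \ref{lem:D}, $\pa_z^kr$ is a linear combination of terms $z^{q+h-1-k}Tf$ with $h\ge n+1$ and $q>\lambda$. For $|z|\le1$, Proposition \ref{prop:T} (ii) bounds each of them by $C|z|^{(1-\theta)h+\frac{\lambda-\theta}2-1-k}$. Therefore
\begin{equation}\label{low}
\|\pa_z^kr(z)\|_{L^2}\le C|z|^{\delta-1-k}\qquad(z\in\C_+,\ |z|\le1).
\end{equation}

\medskip
\textbf{Step 2: High frequencies.}
For $|z|\ge1$ we estimate $z^j\widehat V_j$ and $\widehat u$ separately. By Proposition \ref{prop:T} (i), a term $z^{q+h-1-k}Tf$ is $O(|z|^{h-1-k})$ in $L^2(\Omega)$.

The terms of \eqref{Vhat} have the form required in Lemma \ref{lem:D}, with $h_0=j$ and with no factor $Q_1$. Thus $\pa_z^k(z^j\widehat V_j)=O(|z|^{j-1-k})=O(|z|^{-2})$ for $j\le n$.

The operator $Q_1$ is a product of type $(1,0)$. Its derivative of order $l\le k$ consists of terms with $h\le l$, so $\pa_z^lQ_1f=O(|z|^{-1})$. As $k\ge1$, formula \eqref{uhat} gives $\pa_z^k\widehat u=O(|z|^{-2})$. Altogether,
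\begin{equation}\label{high}
\|\pa_z^kr(z)\|_{L^2}\le C|z|^{-2}\qquad(z\in\C_+,\ |z|\ge1).
\end{equation}

\medskip
\textbf{Final step: Inversion of the Laplace transform.}
Let $R=u-\sum_{j=0}^n\pa_t^jV_j$. By Lemma \ref{lem:V}, $R$ and all the profiles belong to $C([0,\infty);L^2(\Omega))$ and are $O(e^t)$. In particular, \eqref{est} holds for $0\le t\le1$.

For $\re z>1$, the Laplace transform of $\pa_t^jV_j$ differs from $z^j\widehat V_j$ by a polynomial of degree less than $j$. Since $k>n$, the Laplace transform of $(-t)^kR(t)$ is therefore $\pa_z^kr(z)$. By \eqref{high}, we can apply the inversion formula on the line $\re z=2$ and then move this line to $\re z=1/t$. For $t\ge1$ we obtain
\[
(-t)^kR(t)=\frac1{2\pi\ii}\int_{\re z=1/t}e^{zt}\,\pa_z^kr(z)\,dz .
\]
On this line $|e^{zt}|=e$. Using \eqref{low}, \eqref{high} and $k>\delta$, we conclude that
\[
t^k\|R(t)\|_{L^2}
\le C\int_\R|t^{-1}+\ii\tau|^{\delta-1-k}\,d\tau+C\int_\R\frac{d\tau}{1+\tau^2}
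\le Ct^{k-\delta}.
\]
This is \eqref{est} for $t\ge1$, and Theorem \ref{thm} is proved. \qed

\end{document}
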